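\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\coMack}{\mathrm{coMack}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fmod}{\mathrm{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ten}{\otimes}

\title{A short proof that equivalences of cohomological Mackey algebras
descend to blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linckelmann and Rognerud proved that two $p$-blocks of finite groups are
permeably Morita equivalent (resp.\ derived equivalent) whenever their
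categories of cohomological Mackey functors are equivalent (resp.\
Rickard equivalent). We give a short proof which treats both cases at
once and works directly over the coefficient ring. It rests on one
adjunction, which shows that such an equivalence preserves the property
of vanishing at the trivial subgroup. As a supplement, we show that the
resulting derived equivalence is itself given by a Rickard equivalence.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete local principal ideal domain $\CO$,
possibly a field, whose residue field has characteristic $p$. Given a
finite group $G$ and a block idempotent $b$ of $\CO G$, write
$\coMack(G,b)$ for the category of cohomological Mackey functors which
belong to $b$ and take finitely generated $\CO$-modules as values.
Rognerud \cite{Rogn} showed that splendid Morita and derived equivalences
between blocks lift to these categories. Our purpose is to simplify the
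proof of the following result in the opposite direction, due to
Linckelmann and Rognerud.

\begin{Theorem}[{\cite[Theorem 1.1]{LR}}]\label{main}
Consider blocks $b$ of $\CO G$ and $c$ of $\CO H$, where $G$ and $H$ are
finite groups.

\smallskip\noindent (i)
Every equivalence $\coMack(G,b)\cong\coMack(H,c)$ induces a permeable
Morita equivalence between $\CO Gb$ and $\CO Hc$.

\smallskip\noindent (ii)
Every Rickard equivalence between $\coMack(G,b)$ and $\coMack(H,c)$
induces a derived equivalence between $\CO Gb$ and $\CO Hc$.
\end{Theorem}

A Morita equivalence is \emph{permeable} if it and its inverse preserve
$p$-permutation modules. By a \emph{Rickard equivalence} between
$\CO$-algebras $E$ and $F$ we mean a pair $(M,N)$ of bounded complexes,
of $E$-$F$-bimodules and $F$-$E$-bimodules respectively, whose terms are
finitely generated projective on each side and for which there are
homotopy equivalences of bimodule complexes
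\[
M\ten_F N\simeq E,\qquad N\ten_E M\simeq F .
\]
A Morita equivalence is the special case where $M$ and $N$ are
concentrated in degree zero. The existence of a Rickard equivalence
depends only on the Morita classes of $E$ and $F$. The notion therefore
applies to $\coMack(G,b)$, which is the module category of an
$\CO$-algebra.

As in \cite{LR}, Theorem \ref{main} is a case of a statement on
endomorphism algebras. Let $A$ be a symmetric $\CO$-algebra: $A$ is
$\CO$-free of finite rank and isomorphic to its $\CO$-dual as a bimodule.
Let $X=A\oplus X'$ be an $A$-module which is $\CO$-free of finite rank.
Put $E=\End_A(X)^\op$, so that $X$ is an $A$-$E$-bimodule, and let
$e\in E$ be the projection onto $A$. We make the usual identifications
\[
eEe=A,\qquad eE=X,\qquad Ee=\Hom_A(X,A).
\]
Let $(B,Y,F,f)$ be a second quadruple of the same kind as $(A,X,E,e)$.

\begin{Theorem}[{cf.\ \cite[Theorems 1.3 and 1.4]{LR}}]\label{general}
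Let $(M,N)$ be a Rickard equivalence between $E$ and $F$. Put $C=eMf$ and
$D=fNe$.

\smallskip\noindent (i)
The functors $C\ten_B-$ and $D\ten_A-$ preserve quasi-isomorphisms and
induce inverse equivalences between the derived categories, bounded or
unbounded, of $B$ and $A$.

\smallskip\noindent (ii)
If $(M,N)$ is a Morita equivalence, then these functors are inverse
equivalences between $\fmod(B)$ and $\fmod(A)$, and they restrict to
equivalences between $\add(Y)$ and $\add(X)$.
\end{Theorem}

The proof in \cite{LR} first determines the projective $E$-modules which
are relatively $\CO$-injective. It then reduces to the residue field,
uses an injective resolution to split $Ne$ into a contractible complex
and a complex of projective-injective modules, and lifts this splitting
to $\CO$. The Morita case is argued separately.

We look instead at the modules annihilated by $f$. For blocks, these are
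the Mackey functors which vanish at the trivial subgroup. Such a module
is killed by tensoring with the $\CO$-dual of any finitely generated
projective module, and an adjunction shows that $eM$ is homotopy
equivalent to a complex of such duals. Both parts of Theorem
\ref{general} follow formally. No injective modules, no passage to the
residue field and no decompositions of complexes are needed, and the
argument is valid over any principal ideal domain.

The proof of Theorem \ref{general} occupies Sections \ref{sec2} and
\ref{sec3}, and Yoshida's description of cohomological Mackey functors
turns it into Theorem \ref{main} in Section \ref{sec4}. Section
\ref{sec5}, which is not needed for these proofs, sharpens the
conclusion.

\bigskip\noindent{\bf Notation.}
Modules are finitely generated, and are left modules if no side is
specified; $\fmod(A)$ is the category of $A$-modules. We write $\add(U)$
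for the category of direct summands of finite direct sums of copies of
$U$, and $U^*=\Hom_\CO(U,\CO)$ for the dual of a module or complex.
Homotopy equivalence is denoted by $\simeq$. As usual, $\CO$ acts
centrally on bimodules and equivalences are $\CO$-linear; but see Remark
\ref{nonlinear}.

\begin{Remark}
The reduction to endomorphism algebras, the complexes $eMf$ and $fNe$,
and the comparison of $eMf\ten_B fNe$ with $eM\ten_F Ne$ are taken from
\cite{LR}. The Mackey functors vanishing at the trivial subgroup, and the
associated recollement, were studied by Linckelmann
\cite[Corollary 1.4]{Lin}. Over a field, the duality in Lemma
\ref{dual} is familiar from work of Fang and Koenig \cite{FK}. Formula
\eqref{key} is a form of the compatibility of derived equivalences with
Nakayama functors, for which see Rickard \cite{Ri}.
\end{Remark}

\begin{Remark}
Over a field, more is known. Fang and H.~Miyachi \cite{FM} and, for a
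larger class of algebras, Fang, Hu and Koenig \cite{FHK} showed that an
arbitrary derived equivalence between $E$ and $F$ preserves the bounded
complexes of projective-injective modules, and so yields a derived
equivalence between $A$ and $B$. The general passage from a derived
equivalence compatible with idempotents to one between the corner
algebras is due to J.~Miyachi \cite{Mi}; see \cite[\S 2.1]{CX} for an
account. We neither use nor reprove these results.
\end{Remark}

\section{On modules annihilated by the idempotent}\label{sec2}

We keep the notation of Theorem \ref{general}. The first lemma is stated
for $E$ and applies equally to $F$.

\begin{Lemma}\label{dual}
(i) There is an isomorphism of $A$-$E$-bimodules $eE\cong(Ee)^*$.

\smallskip\noindent (ii)
The right $E$-module $E^*$ is a quotient of a finite direct sum of copies
of $eE$. In particular, $E^*\ten_E T=0$ for every $E$-module $T$ with
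$eT=0$.
\end{Lemma}

\begin{proof}
Since $A\cong A^*$, we have $E$-$A$-bimodule isomorphisms
$Ee=\Hom_A(X,A)\cong\Hom_A(X,A^*)\cong X^*$. Dualising gives (i).

An $\CO$-linear endomorphism of $X$ commutes with $A$ as soon as a
nonzero scalar multiple of it does. Hence $\End_\CO(X)/E$ is torsion-free,
thus free, and every linear form on $E$ extends to $\End_\CO(X)$. This
means that the map
\[
X^*\ten_\CO X\longrightarrow E^*,\qquad
\varphi\ten x\longmapsto\bigl(u\mapsto\varphi(xu)\bigr)
\]
is surjective. It is a homomorphism of right $E$-modules, with $E$ acting
on the factor $X=eE$. As $eE\ten_E T\cong eT$, this proves (ii).
\end{proof}

\begin{Lemma}\label{vanish}
If $V$ is a complex of $F$-modules such that $fV$ is acyclic, then
$eM\ten_F V$ is acyclic.
\end{Lemma}

\begin{proof}
The functor $-\ten_F N$ is an equivalence from the bounded homotopy
category of right $F$-modules to that of right $E$-modules. Its inverse
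$-\ten_E M$ is therefore isomorphic to its right adjoint
$\Hom_{E^\op}(N,-)$. Evaluating both at $eE\cong(Ee)^*$, we get
\begin{equation}\label{key}
eM\ \simeq\ \Hom_{E^\op}\bigl(N,(Ee)^*\bigr)\ \cong\ (Ne)^*
\end{equation}
as complexes of right $F$-modules. The terms of $Ne$ are projective
$F$-modules, so those of $(Ne)^*$ lie in $\add(F^*)$. By hypothesis $f$
annihilates each homology module $H_j(V)$. Lemma \ref{dual}~(ii) now gives
\[
eM\ten_F H_j(V)\ \simeq\ (Ne)^*\ten_F H_j(V)\ =\ 0 .
\]
Since $eM$ is a bounded complex of projective right $F$-modules, the
double complex $eM\ten_F V$ has a convergent spectral sequence with
second page $H_i(eM\ten_F H_j(V))$. We have just shown that this page is
zero.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec3}

Let $U$ be a complex of $B$-modules. The complex $V=Ff\ten_B U$ satisfies
$fV\cong U$ and $eM\ten_F V\cong C\ten_B U$. By Lemma \ref{vanish}, the
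functor $C\ten_B-$ thus preserves acyclic complexes, and hence
quasi-isomorphisms.

Now let $V$ be any complex of $F$-modules. The multiplication map
$Ff\ten_B fV\to V$ becomes an isomorphism when multiplied by $f$. Applying
Lemma \ref{vanish} to its cone, we obtain a quasi-isomorphism
\begin{equation}\label{compare}
C\ten_B fV\longrightarrow eM\ten_F V
\end{equation}
of complexes of $A$-modules, natural in $V$. Take $V=Ne\ten_A U$, where
$U$ is now a complex of $A$-modules. Since $eM\ten_F Ne\simeq eEe=A$ as
complexes of bimodules, we get natural quasi-isomorphisms
\begin{equation}\label{inverse}
C\ten_B D\ten_A U\longrightarrow eM\ten_F Ne\ten_A U\longrightarrow U .
\end{equation}
The same statements hold with the roles of $E$ and $F$ exchanged. This
proves (i).

Suppose that $M$ and $N$ are concentrated in degree zero. A
quasi-isomorphism between modules is an isomorphism, so \eqref{inverse}
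and its counterpart show that $C\ten_B-$ and $D\ten_A-$ are inverse
equivalences of module categories. For $V=F$, the map \eqref{compare} is
an isomorphism $C\ten_B Y\cong eM$. This $A$-module lies in
$\add(eE)=\add(X)$, because $M$ is a projective $E$-module. By symmetry,
$D\ten_A X$ lies in $\add(Y)$. This proves (ii). \qed

\section{Proof of Theorem \ref{main}}\label{sec4}

Put $A=\CO Gb$ and $X=\bigoplus_{K\le G}b\cdot\CO[G/K]$. The algebra $A$
is symmetric, the summand of $X$ for $K=1$ is $A$, and $\add(X)$ is the
category of $p$-permutation $A$-modules. Yoshida's theorem
\cite[4.3]{Yo}, in its block form \cite[Corollary 3.11]{Rogn} (see also
\cite[\S 1]{Lin}), states that
\[
\coMack(G,b)\cong\fmod(E),\qquad\text{where } E=\End_A(X)^\op .
\]
Define $B$, $Y$ and $F$ in the same way from $H$ and $c$. By Morita's
theorem, an equivalence $\fmod(E)\cong\fmod(F)$ is given by a pair of
bimodules $(M,N)$, so part (i) follows from Theorem \ref{general}~(ii).
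Part (ii) follows from Theorem \ref{general}~(i). \qed

\begin{Remark}\label{nonlinear}
An equivalence $\fmod(E)\cong\fmod(F)$ which is not $\CO$-linear still
induces a permeable Morita equivalence of rings. Section \ref{sec3} needs
only Lemma \ref{vanish}, which in this case says that modules annihilated
by $f$ are sent to modules annihilated by $e$. That follows from a
criterion not involving $\CO$: we have $eT=0$ if and only if
$\Hom_E(T,E)$ and $\Ext^1_E(T,E)$ both vanish. Indeed, $Ee\cong(eE)^*$
gives $\Ext^i_E(T,Ee)\cong\Ext^i_\CO(eT,\CO)$, which proves the `if' part.
For the converse, use in addition an exact sequence
$0\to E\to(Ee)^m\to(Ee)^n$, obtained by applying $\Hom_A(X,-)$ to the dual
of a free presentation of $X^*$.
\end{Remark}

\section{A remark on Rickard complexes}\label{sec5}

It is left open in \cite[Remark 3.3]{LR} whether $C$ and $D$ are Rickard
complexes, and whether they preserve complexes over $\add(X)$ and
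$\add(Y)$. Formula \eqref{key} shows that both are true once contractible
summands are discarded. For a bounded complex of bimodules $U$, choose a
decomposition into indecomposable complexes of bimodules, and let
$U^\circ$ be the sum of those which are not contractible. Then
$U^\circ\simeq U$.

\begin{Proposition}\label{rickard}
In the situation of Theorem \ref{general}, the pair $(C^\circ,D^\circ)$
is a Rickard equivalence between $A$ and $B$. The terms of
$C^\circ\ten_B Y$ lie in $\add(X)$, and those of $D^\circ\ten_A X$ lie in
$\add(Y)$.
\end{Proposition}

\begin{proof}
We use the following standard fact, and with it the completeness of
$\CO$. If $U\simeq U'$, then each noncontractible indecomposable summand
$W$ of $U$ is isomorphic to a summand of $U'$. Indeed, the composite
$W\to U\to U'\to U\to W$ is homotopic to the identity. It is invertible,
because the chain endomorphisms of $W$ form a local ring in which the
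null-homotopic maps are a proper ideal.

The functors used to obtain \eqref{key} may equally be applied to
complexes with an additional left $A$-action. Hence \eqref{key} is a
homotopy equivalence of complexes of $A$-$F$-bimodules. Put
$Q=(eM)^\circ$. As right $F$-modules, the terms of $Q$ are projective, and
by the above fact they lie in $\add(F^*)$. By Lemma \ref{dual}~(ii) they
therefore lie in $\add(fF)$. Consequently the terms of $Qf$ are projective
right $B$-modules, and the canonical map $Qf\ten_B fV\to Q\ten_F V$ is an
isomorphism for every complex $V$, since this holds with $fF$ in place of
$Q$. Taking $V=Ne$ gives
\[
C^\circ\ten_B D^\circ\simeq Qf\ten_B fNe\cong Q\ten_F Ne\simeq A
\]
as complexes of bimodules. Taking $V=F$ shows that $Qf\ten_B Y\cong Q$ has
terms in $\add(X)$.

Since $C\simeq Qf$, each indecomposable summand of $C^\circ$ is isomorphic
to a summand of $Qf$. So the terms of $C^\circ$ are projective on the
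right, and those of $C^\circ\ten_B Y$ lie in $\add(X)$. Passing to
opposite algebras, with $X^*$ and $Y^*$ in place of $X$ and $Y$, shows that
the terms of $C^\circ$ are also projective on the left. Exchanging $E$ and
$F$ gives the remaining assertions.
\end{proof}

We shall use Weiss' theorem in the form given in \cite[Theorem 1.2]{MSZ}.
Suppose that $\CO$ has characteristic zero, that $S$ is a finite $p$-group
with a normal subgroup $R$, and that $W$ is an $\CO S$-lattice. If $W$ is
free over $\CO R$ and the fixed points $W^R$ form a permutation
$\CO S$-module, then $W$ is a permutation $\CO S$-module.

\begin{Corollary}
Let $\CO$ have characteristic zero. If $\coMack(G,b)$ and $\coMack(H,c)$
are Rickard equivalent, then $\CO Gb$ and $\CO Hc$ are Rickard equivalent
by complexes of $p$-permutation bimodules.
\end{Corollary}

\begin{proof}
We apply the argument of \cite[Proposition 4.2]{LR} to each term $W$ of
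$C^\circ$, with the notation of Section \ref{sec4}. Let $P$ and $R$ be
Sylow $p$-subgroups of $G$ and $H$. By Proposition \ref{rickard}, $W$ is
free as a right $\CO R$-module, and
\[
W^R\cong W\ten_{\CO R}\CO\cong W\ten_B c\cdot\CO[H/R]
\]
lies in $\add(X)$. Thus $W^R$ is a permutation $\CO P$-module. By Weiss'
theorem, $W$ is a permutation module for $P\times R$. The same applies to
the terms of $D^\circ$.
\end{proof}

When $M$ and $N$ are concentrated in degree zero, so are $C^\circ$ and
$D^\circ$, and one recovers the splendid Morita equivalence of
\cite[Corollary 1.2]{LR}.

\end{document}
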